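\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\from}{\colon}
\renewcommand{\subset}{\subseteq}
\newcommand{\define}[1]{\textbf{#1}}

\title{Hyperfinite forests and Borel independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conley, Jackson, Marks, Seward, and Tucker-Drob showed that hyperfinite
$d$-regular Borel forests can be as hard to color as arbitrary ones. We extend
their theorem to fractional and vector colorings. For every $d\geq 3$ we
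construct a hyperfinite $d$-regular forest whose Borel fractional chromatic
number is at least $d/(2\log d)$ and whose Borel vector chromatic number is the
largest possible, $1+d/(2\sqrt{d-1})$.

We then show that the theorem does not extend to all local problems. Every
hyperfinite forest of degree at most $d$ has a Borel independent set of measure
at least $(2-o(1))(\log d)/d$ for all finitely additive invariant probability
measures at once. This is optimal, and twice what factors of i.i.d.\ achieve.
Hence for large $d$ there is a locally checkable problem with Borel solutions on
all hyperfinite $d$-regular forests, but not on all $d$-regular Borel forests.

Finally, we answer a question of the same authors by showing that hyperfiniteness
can always be witnessed by subgraphs with uniformly large components.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much easier a problem in Borel combinatorics becomes when
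the graph is hyperfinite. By a \define{forest} we mean an acyclic Borel graph on
a standard Borel space. A Borel graph $G$ is \define{hyperfinite} if it is the
union of Borel subgraphs $G_0\subset G_1\subset\ldots$ with finite components. We
call such a sequence a \define{witness}.

The greedy bound $\chi_B(G)\leq d+1$ for Borel graphs of degree at most $d$
\cite{KST} is attained by forests, by a theorem of Marks \cite{M}. Conley,
Jackson, Marks, Seward, and Tucker-Drob \cite[Theorem 1.4]{CJMST} proved that it
is attained by hyperfinite forests, and did the same for Marks's results on edge
colorings and matchings. Later work has treated homomorphisms to other finite
graphs $K$. Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n}, and Vidny\'anszky
\cite{BCGGRV} found targets of chromatic number $2d-2$ to which some hyperfinite
$d$-regular forest has no Borel homomorphism. Weilacher \cite{W} obtained this
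conclusion for every $K$ with odd girth greater than $2l+1$ and at most
$d(d-1)^l$ vertices, and so for targets of arbitrarily large chromatic number.

All these proofs use determinacy. For general forests there is a second source of
lower bounds, namely entropy and spectral inequalities for an invariant measure.
These seem unavailable here, since a hyperfinite $d$-regular forest with
$d\geq3$ has no invariant Borel probability measure. We will recover them for a
finitely additive measure. That hyperfinite actions of nonamenable groups can
preserve such measures was shown in \cite[Theorem 1.7]{CJMST}.

\begin{defn}
Suppose $G$ is a bounded degree Borel graph on $V$. A \define{flow} is a bounded
Borel real function $\varphi$ on the directed edges of $G$ with
$\varphi(v,w)=-\varphi(w,v)$. Let $\dv\varphi(v)=\sum_{w\sim v}\varphi(v,w)$. An
\define{invariant mean} is a finitely additive Borel probability measure $\mu$ on
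$V$ such that $\int\dv\varphi\,d\mu=0$ for every flow $\varphi$.
\end{defn}

Let $\rho_d=2\sqrt{d-1}/d$ be the spectral radius of the $d$-regular tree
\cite{K}. Writing $H$ for Shannon entropy, let $\alpha_d$ be the unique root in
$(0,1/2)$ of
\[H(\alpha,\alpha,1-2\alpha)=(2-2/d)\,H(\alpha,1-\alpha).\]
This is Bollob\'as's bound on the independence ratio of random $d$-regular graphs
\cite{Bol}. We have $\alpha_3=0.459\ldots$ and $\alpha_d\leq 2(\log d)/d$.

\begin{thm}\label{lower_thm}
For every $d\geq3$ there is a hyperfinite $d$-regular forest $G$ with
$\chi_B(G)=d+1$ and an invariant mean $\mu$ on $G$ such that:
\begin{enumerate}
\item Every Borel independent set $A$ has $\mu(A)\leq\alpha_d$.
\item Every bounded Borel function $f\from V(G)\to\R^n$ satisfies
\[\int\frac1d\sum_{w\sim v}\langle f(v),f(w)\rangle\,d\mu(v)\geq
-\rho_d\int|f|^2\,d\mu.\]
\end{enumerate}
\end{thm}

The \define{Borel fractional chromatic number} $\chi^*_B(G)$ is the infimum of
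$n/k$ such that some $n$ Borel independent sets cover every vertex at least $k$
times. Following \cite{KMS}, the \define{Borel vector chromatic number}
$\chi^{v}_B(G)$ is the infimum of $\kappa>1$ such that there is a Borel map $f$
from $V(G)$ to a finite set of unit vectors with
$\langle f(v),f(w)\rangle\leq-1/(\kappa-1)$ on every edge.

\begin{cor}\label{chrom_cor}
Let $G$ be the forest of Theorem~\ref{lower_thm}.
\begin{enumerate}
\item $\chi^*_B(G)\geq1/\alpha_d\geq d/(2\log d)$.
\item $\chi^v_B(G)=1+d/(2\sqrt{d-1})$, and this is the maximum over all
$d$-regular forests, hyperfinite or not.
\end{enumerate}
\end{cor}

The maximum of $\chi^*_B$ over all $d$-regular forests is $(1+o(1))d/\log d$, by
work of Bernshteyn \cite{Be} (see also \cite[Section 2.2]{W}). So part (1) has
the optimal order of growth. It says that $G$ has no Borel homomorphism to any
Kneser graph $K(n,k)$ with $n/k<1/\alpha_d$. Weilacher's theorem applies to only
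finitely many Kneser graphs of each ratio $n/k>2$, and we know of no earlier
bounded degree hyperfinite forest with $\chi^*_B>2$.

These results suggest the strongest possible form of \cite[Theorem 1.4]{CJMST}:
that every local problem with no Borel solution on some $d$-regular forest has no
Borel solution on some hyperfinite one. We show that this is false. The reason is
that the constant $2$ in $\alpha_d\leq2(\log d)/d$ cannot be lowered by any
choice of forest and mean:

\begin{thm}\label{upper_thm}
Suppose $\epsilon>0$ and $d$ is sufficiently large. Then every hyperfinite forest
of degree at most $d$ has a Borel independent set $A$ such that
\[\mu(A)\geq(2-\epsilon)\frac{\log d}{d}\]
for every invariant mean $\mu$.
\end{thm}

In contrast, Rahman and Vir\'ag \cite{RV}, sharpening a theorem of Gamarnik and
Sudan \cite{GS}, proved that factor of i.i.d.\ independent sets have density at
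most $(1+o(1))(\log d)/d$. This gap can be detected locally. A \define{locally
checkable problem} asks for a labeling of the vertices and directed edges by
elements of a fixed finite set, subject to a fixed constraint on the labeled
balls of some fixed radius.

\begin{thm}\label{lcl_thm}
For all sufficiently large $d$ there is a locally checkable problem that has a
Borel solution on every hyperfinite forest of degree at most $d$, but has no
Borel solution on some $d$-regular forest.
\end{thm}

Weilacher \cite[Question 4]{W} has asked whether hyperfinite and arbitrary
$3$-regular forests can be separated by a homomorphism problem. Our problem is not
of this form and needs large degree, so that question remains open. We also leave
a factor of $2$ undetermined in Corollary~\ref{chrom_cor}(1):

\begin{question}
Are there hyperfinite $d$-regular forests with $\chi^*_B=(1+o(1))d/\log d$?
\end{question}

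By Theorem~\ref{upper_thm}, no invariant mean can establish this.

Our last result concerns witnesses. It gives a positive answer to
\cite[Question 1.9]{CJMST}, where a negative one was conjectured.

\begin{thm}\label{witness_thm}
Every locally finite hyperfinite Borel graph whose components are all infinite
has a witness $F_0\subset F_1\subset\ldots$ in which every component of $F_n$ has
at least $2^n$ vertices.
\end{thm}

\subsection{Notation and conventions}

We work in ZFC. Logarithms are natural, $I$ denotes mutual information, and
$t_+=\max(t,0)$. Subgraphs in a witness contain all vertices. References to
\cite{CJMST} use the numbering of the November 2016 arXiv version. By \cite{KST},
for each $R$ a bounded degree Borel graph has a finite Borel coloring in which
distinct vertices at distance at most $R$ get distinct colors.

Only bounded Borel functions are integrated against means, and we use only that
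the integral is linear and monotone. Suppose $\mu$ is an invariant mean on a
forest, and $g(u,w)$ is a bounded Borel function supported on pairs at bounded
distance. Sending $g(u,w)$ units along the path from $u$ to $w$ defines a flow,
and integrating its divergence gives the \define{mass transport principle}
\[\int\sum_w g(v,w)\,d\mu(v)=\int\sum_u g(u,v)\,d\mu(v).\]

\section{The main lemma for $X\times\Omega$}

We begin with the standard duality between means and flows.

\begin{lemma}\label{duality}
Suppose $G$ is a bounded degree Borel graph, $f$ is a bounded Borel function on
its vertices, and $\beta\in\R$. Then either some flow satisfies
$f+\dv\varphi\geq\beta$ everywhere, or some invariant mean satisfies
$\int f\,d\mu\leq\beta$.
\end{lemma}
\begin{proof}
For bounded Borel $g$ let $P(g)=\inf_\varphi\sup(g+\dv\varphi)$. If the first
alternative fails, then $P(-f)\geq-\beta$. Hence $P$ is finite everywhere, and it
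is sublinear. By Hahn--Banach there is a linear functional $\mu\leq P$ with
$\mu(-f)=P(-f)$. It is positive and normalized because $P(g)\leq\sup g$, and it
vanishes on divergences because $P(\pm\dv\varphi)\leq0$.
\end{proof}

Fix $d\geq3$, and let $s_1,\ldots,s_d$ freely generate $\F_d$. Determinacy enters
our construction only through the following result. It is
\cite[Proposition 1.2 and Lemma 2.3]{CJMST} with every free factor equal to $\Z$.

\begin{lemma}[\cite{CJMST}]\label{game_lemma}
There is a free Borel action of $\F_d$ on a standard Borel space $X$, with
hyperfinite orbit equivalence relation, such that for every Borel partition
$X=A_1\cup\ldots\cup A_d$, some $A_i$ contains an $\langle s_i\rangle$-orbit.
\end{lemma}

\begin{cor}
There is an $\F_d$-invariant finitely additive Borel probability measure $m$ on
$X$.
\end{cor}
\begin{proof}
Suppose $\varphi$ is a flow on the Schreier graph with $\dv\varphi\geq1$, and let
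$f_i(x)=\varphi(x,s_ix)$. For every $x$ there is an $i$ with
$f_i(x)-f_i(s_i^{-1}x)\geq1/d$. By Lemma~\ref{game_lemma}, a single $i$ works
along a whole $\langle s_i\rangle$-orbit, which is impossible since $f_i$ is
bounded. So Lemma~\ref{duality} gives an invariant mean $m$. It is
$\F_d$-invariant because every $f-f\circ s_i^{-1}$ is a divergence.
\end{proof}

Fix $X$ and $m$. We have no control over the combinatorics of $m$, so we build a
new forest by choosing its edges at random over $X$.

Let $W=\langle a_1,\ldots,a_d : a_i^2=1\rangle$, viewed as a $d$-regular tree with
edges $\{g,ga_i\}$. Let $\Omega$ be the set of $\omega\from W\to[0,1)^d$ such that
$\omega(g)_i\neq\omega(ga_i)_i$ for all $g$ and $i$. Product Lebesgue measure is
concentrated on $\Omega$ and is invariant under the shift
$(h\omega)(g)=\omega(h^{-1}g)$. We write $\E$ for expectation with respect to it.

\begin{defn}
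For an integer $D\geq2$ let $J_i(\omega)=\lfloor D\,\omega(1)_i\rfloor$. Let
$\ell_i(\omega)$ be $J_i(a_i\omega)-J_i(\omega)$ if this is nonzero, and the sign
of $\omega(a_i)_i-\omega(1)_i$ otherwise. Let $W$ act on $X\times\Omega$ by
\[a_i\cdot(x,\omega)=(s_i^{\ell_i(\omega)}x,\ a_i\omega).\]
Let $G^D$ be the Schreier graph of this action, and define $\mu_D$ by
$\int f\,d\mu_D=\int\E f(x,\omega)\,dm(x)$.
\end{defn}

This is an action because $\ell_i(a_i\omega)=-\ell_i(\omega)$.

\begin{prop}
$G^D$ is a hyperfinite $d$-regular forest, and $\mu_D$ is an invariant mean.
\end{prop}
\begin{proof}
Each $\ell_i$ is nonzero, so a nonempty reduced word in the $a_i$ moves the first
coordinate by a nontrivial element of $\F_{d}$. Hence the action is free, and the
projection to $X$ maps each $W$-orbit injectively into an $\F_d$-orbit. Pulling
back finite Borel equivalence relations that exhaust the orbit relation on $X$
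gives a witness for $G^D$.

Split an integral according to the finitely many values of $\ell_i$ and use the
invariance of $m$. This shows that $a_i$ preserves $\mu_D$. The function
$y\mapsto\varphi(y,a_i\cdot y)$ changes sign under $a_i$, so every divergence has
integral zero.
\end{proof}

Suppose $f$ is a Borel function on $X\times\Omega$. For $i\leq d$ and $b\in X$,
define random variables on $\Omega$ by
\[Y_{i,b}(\omega)=f(s_i^{J_i(\omega)}b,\ \omega),\qquad
Y'_{i,b}(\omega)=Y_{i,b}(a_i\omega).\]
The point of the construction is that $Y_{i,b}$ and $Y'_{i,b}$ have the same
distribution, however $f$ uses the hyperfinite coordinate, and yet they almost
describe an edge. Indeed,
\begin{equation}\label{edge}
a_i\cdot(s_i^{J_i(\omega)}b,\omega)=(s_i^{J_i(a_i\omega)}b,\ a_i\omega)
\quad\text{whenever }J_i(\omega)\neq J_i(a_i\omega),
\end{equation}
and this condition fails with probability $1/D$. Also, splitting according to the
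value of $J_i$ shows that for bounded Borel $g$,
\begin{equation}\label{change}
\int\E\,g(s_i^{J_i(\omega)}b,\omega)\,dm(b)=\int g\,d\mu_D.
\end{equation}
We write $\Av F$ for $\frac1d\sum_i\int F(i,b)\,dm(b)$.

Our main lemma is a relative version of two known inequalities for factors of
i.i.d.: the edge-vertex entropy inequality (see \cite{Bow,BS}) and the
correlation bound coming from Kesten's theorem (see \cite{BSV}). The usual proofs
approximate a factor by one of finite radius, which cannot be done uniformly in
$b$. We therefore prove inequalities for each $b$ separately, and integrate only
at the end.

\begin{lemma}\label{main_lemma}
Suppose $f$ is a Borel function on $X\times\Omega$.
\begin{enumerate}
\item If $f$ has finite range, then
$\Av I(Y_{i,b};Y'_{i,b})\leq\frac2d\Av H(Y_{i,b})$.
\item If $f$ is bounded with values in $\R^n$, then
$\Av\E\langle Y_{i,b},Y'_{i,b}\rangle\geq-\rho_d\int|f|^2\,d\mu_D$.
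\end{enumerate}
\end{lemma}
\begin{proof}
For a random variable $Y$ on $\Omega$ and a finite set $S\subset W$, let
\[U_Y(S)=H(Y\mid\omega|_S)\ \text{ in case (1)},\qquad
U_Y(S)=\E\bigl|Y-\E[Y\mid\omega|_S]\bigr|^2\ \text{ in case (2)}.\]
This decreases to $0$ as $S$ increases to $W$. For $T$ disjoint from $S$, call
$U_Y(S)-U_Y(S\cup T)$ the \define{gain} of $T$ given $S$.

Since the labels are independent, the gain of $T$ cannot decrease when $S$ is
enlarged to a set $S'$ that is still disjoint from $T$. In case (1) this holds
because the gain equals $I((Y,\omega|_S);\omega|_T)$. In case (2) the gain is the
squared norm of $\E[Y\mid\omega|_{S\cup T}]-\E[Y\mid\omega|_S]$, and this
difference is the conditional expectation, given $\omega|_{S\cup T}$, of the
corresponding difference for $S'$.

Fix $i$. The edge $\{1,a_i\}$ cuts $W$ in two. Let $L_n$ be the set of vertices on
the side of $1$ within distance $n$ of $1$, let $R_n=a_iL_n$, and let
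$L_{-1}=R_{-1}=\emptyset$. Define
\[\psi_i(Y)=\sum_{n\geq0}\bigl(U_Y(L_n\cup R_{n-1})-U_Y(L_n\cup R_n)\bigr).\]
This measures how much $Y$ learns from the far side of the edge.

We first bound $\psi_i$ on average. For every $i$, the set $L_n\cup R_{n-1}$ is
the ball $W_n$ of radius $n$ around $1$. As $i$ varies, the sets
$R_n\setminus R_{n-1}$ partition $W_{n+1}\setminus W_n$. By monotonicity, the sum
of their gains given $W_n$ is at most $U_Y(W_n)-U_Y(W_{n+1})$. Summing over $n$,
\begin{equation}\label{vertex}
\sum_i\psi_i(Y)\leq U_Y(\{1\}).
\end{equation}

Let $f_x=f(x,\cdot)$. Every term of $\psi_i$ is conditioned on $\omega(1)$. Let
$\Psi_i(x,t)$ be the value of $\psi_i(f_x)$ when $\omega(1)$ is fixed to be $t$.
This is a bounded Borel function by Fubini's theorem, and
$\psi_i(f_x)=\E\,\Psi_i(x,\omega(1))$. Since $J_i$ depends only on $\omega(1)$, we
also have $\psi_i(Y_{i,b})=\E\,\Psi_i(s_i^{J_i(\omega)}b,\omega(1))$. So
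\eqref{change}, and the same argument for $U(\{1\})$, give
\begin{gather*}
\int\psi_i(Y_{i,b})\,dm(b)=\int\psi_i(f_x)\,dm(x),\\
\int U_{Y_{i,b}}(\{1\})\,dm(b)=\int U_{f_x}(\{1\})\,dm(x).
\end{gather*}
Applying \eqref{vertex} to $f_x$ and using $U_Y(\{1\})\leq U_Y(\emptyset)$, we
conclude that
\begin{equation}\label{average}
\Av\psi_i(Y_{i,b})\leq\frac1d\Av U_{Y_{i,b}}(\emptyset).
\end{equation}

Now fix $i$ and $b$, and write $Y=Y_{i,b}$, $Y'=Y'_{i,b}$, $\psi=\psi_i(Y)$, and
$u=U_Y(\emptyset)=U_{Y'}(\emptyset)$. Reveal the labels on
$L_0,R_0,L_1,R_1,\ldots$ in this order. The total gain for $Y$ is $\psi$ at the
$R$-steps and $u-\psi$ at the $L$-steps. Let $\psi'$ be the total gain for $Y'$ at
the $L$-steps, so that its total gain at the $R$-steps is $u-\psi'$. By
monotonicity, the gain for $Y'$ at the step $L_n$ is at most
\[U_{Y'}(L_{n-1}\cup R_n)-U_{Y'}(L_n\cup R_n).\]
Since $a_i$ exchanges $L_n$ and $R_n$, this is the $n$th term of $\psi_i(Y)$.
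Hence $\psi'\leq\psi$.

In case (1), the gain for the pair $(Y,Y')$ at each step is at least the gain for
either coordinate. Using $Y$ at the $L$-steps and $Y'$ at the $R$-steps,
\[H(Y,Y')\geq(u-\psi)+(u-\psi')\geq2u-2\psi.\]
Thus $I(Y;Y')\leq2\psi$, and (1) follows from \eqref{average}.

In case (2), let $\xi$ and $\xi'$ denote the martingale increments of $Y$ and $Y'$
at a step. Then $\E\langle Y,Y'\rangle$ is $|\E Y|^2$ plus the sum of
$\E\langle\xi,\xi'\rangle$ over all steps. Let $t=(d-1)^{-1/2}<1$. Use
$2\langle\xi,\xi'\rangle\geq-t|\xi|^2-t^{-1}|\xi'|^2$ at the $L$-steps, and the
same inequality with $\xi,\xi'$ exchanged at the $R$-steps. This gives
\[\E\langle Y,Y'\rangle\geq-tu-(t^{-1}-t)\frac{\psi+\psi'}2
\geq-tu-(t^{-1}-t)\psi.\]
Now $t+(t^{-1}-t)/d=\rho_d$, and $\Av u\leq\int|f|^2\,d\mu_D$ by \eqref{change}.
So (2) also follows from \eqref{average}.
\end{proof}

\section{Corollaries}

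\subsection{The invariant mean}

For $p\in[0,1/2]$ let
\[\iota(p)=2H(p,1-p)-H(p,p,1-2p),\qquad \gamma(p)=\iota(p)-\tfrac2dH(p,1-p).\]
We have $\iota(0)=\iota'(0)=0$ and $\iota''(p)=4/(1-2p)-2/(1-p)\geq2$. So $\gamma$
is strictly convex. It vanishes at $0$, is negative just to the right of $0$, and
is positive at $1/2$. Hence $\alpha_d$ is well defined and
$\gamma'(\alpha_d)>0$. Since $\iota(p)\geq p^2$ and $H(p,1-p)\leq p\log(e/p)$, we
have $\alpha_d\leq\frac2d\log(e/\alpha_d)$. This implies
$\alpha_d\leq2(\log d)/d$ for $d\geq4$, and for $d=3$ that bound is trivial.

\begin{proof}[Proof of Theorem~\ref{lower_thm}.]
Suppose $A$ is a Borel independent set in $G^D$. Remove from $A$ all $(x,\omega)$
such that $J_i(\omega)=J_i(a_i\omega)$ for some $i$. This lowers $\mu_D(A)$ by at
most $d/D$. Let $f$ be the indicator of what remains, and let
$p(i,b)=\E Y_{i,b}$. By \eqref{edge}, $Y_{i,b}$ and $Y'_{i,b}$ are never both $1$,
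so their mutual information is $\iota(p(i,b))$. Lemma~\ref{main_lemma}(1) and
convexity give
\[0\geq\Av\gamma(p)\geq\gamma'(\alpha_d)\,(\Av p-\alpha_d).\]
By \eqref{change}, $\Av p=\int f\,d\mu_D$. Hence $\mu_D(A)\leq\alpha_d+d/D$.

Next suppose $f$ is a bounded Borel function from $X\times\Omega$ to $\R^n$. By
\eqref{edge}, \eqref{change}, and Lemma~\ref{main_lemma}(2),
\[\int\frac1d\sum_i\langle f(y),f(a_i\cdot y)\rangle\,d\mu_D(y)
\geq-\rho_d\int|f|^2\,d\mu_D-\frac{2\sup|f|^2}{D}.\]

Let $G$ be the disjoint union of all the $G^D$ and one hyperfinite $d$-regular
forest with Borel chromatic number $d+1$, which exists by
\cite[Theorem 1.4]{CJMST}. Let $\mu$ be the limit of the $\mu_D$ along a
nonprincipal ultrafilter. It is an invariant mean on $G$, and both error terms
vanish in the limit.
\end{proof}

\subsection{Fractional and vector colorings}

\begin{proof}[Proof of Corollary~\ref{chrom_cor}.]
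If $n$ Borel independent sets cover every vertex at least $k$ times, then
integrating gives $k\leq n\alpha_d$. This proves (1).
Theorem~\ref{lower_thm}(2) gives $\chi^v_B(G)\geq1+1/\rho_d$.

The matching upper bound is a well-known construction. In any $d$-regular forest,
take a finite Borel coloring $c$ that separates distinct vertices at distance at
most $2R+1$. Let the $e_j$ be orthonormal vectors indexed by the colors, let
$t=(d-1)^{-1/2}$, and put
\[f(v)=\sum_{\dist(u,v)\leq R}(-t)^{\dist(u,v)}e_{c(u)}.\]
Then $|f(v)|^2=1+Rd/(d-1)$, and $\langle f(v),f(w)\rangle=-2Rt$ on every edge.
The second quantity divided by the first tends to $-\rho_d$ as $R\to\infty$.
\end{proof}

\section{Large independent sets in hyperfinite forests}

Throughout this section $G$ is a forest on $V$ of degree at most $d$, and
$k=\lfloor d/2\rfloor+1$. A greedy algorithm for independent sets is limited by
the number of neighbors that are treated before a given vertex. In a random order
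this can be nearly $d$. We use hyperfiniteness to reduce it to $k$ at almost every
vertex.

\begin{defn}
A \define{schedule} on a Borel set $V'\subset V$ is a Borel function from $V'$ to
a countable ordinal, whose values we call ranks, such that
\begin{enumerate}
\item distinct vertices of $V'$ at distance at most $4$ have distinct ranks, and
\item every vertex of $V'$ has at most $k$ neighbors in $V'$ of smaller rank.
\end{enumerate}
\end{defn}

\subsection{Finding a schedule}

We close an increasing family of sets under bootstrap percolation with threshold
$k$. Since $k>d/2$, mass transport shows that few vertices are reached far from
the initial set.

\begin{lemma}\label{schedule_lemma}
If $G$ is hyperfinite and $\delta>0$, then there is a schedule on a Borel set $V'$
such that $\mu(V')\geq1-\delta$ for every invariant mean $\mu$.
\end{lemma}
\begin{proof}
Fix a witness $(G_n)$, and choose $r$ with $((d-k)/k)^r\leq\delta$. Let $S_n$ be
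the set of $v$ such that every edge with an endpoint within distance $r$ of $v$
belongs to $G_n$. These sets increase to $V$. Define
\[S_n^0=S_n,\qquad
S_n^{j+1}=S_n^j\cup\{v : v\text{ has at least $k$ neighbors in }S_n^j\},\]
and let $C_n=\bigcup_jS_n^j$. The sets $C_n$ increase with $n$, and a vertex
outside $C_n$ has fewer than $k$ neighbors in $C_n$.

Let $\tau(v)$ be the least $n$ with $v\in C_n$, and let $\sigma(v)$ be the least
$j$ with $v\in S_{\tau(v)}^j$. Say that $u$ \define{precedes} $v$ if
$(\tau(u),\sigma(u))$ is lexicographically less than $(\tau(v),\sigma(v))$. Let
\[Z_j=\{v : \dist(v,S_{\tau(v)})>j\},\]
so that $Z_0\supseteq Z_1\supseteq\ldots$.

If $v\in Z_0$, then $\sigma(v)\geq1$, so at least $k$ neighbors of $v$ precede it.
Hence $v$ precedes at most $d-k$ of its neighbors. If $v\in Z_{j+1}$ and a
neighbor $u$ precedes $v$, then $u\in Z_j$, because
$S_{\tau(u)}\subset S_{\tau(v)}$. Let each $v\in Z_{j+1}$ send one unit of mass to
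each neighbor that precedes it. Mass transport gives
\[k\,\mu(Z_{j+1})\leq(d-k)\,\mu(Z_j)\]
for every invariant mean $\mu$. So $V'=V\setminus Z_r$ has $\mu(V')\geq1-\delta$.

If $v\in V'$, then all edges at $v$ belong to $G_{\tau(v)}$. Therefore the edges
joining vertices of $V'$ with the same value of $\tau$ form a graph whose
components are finite trees. Root each tree at its least vertex in a Borel linear
order, and let $h(v)$ be the distance from $v$ to its root. Let $c$ be a finite
Borel coloring separating distinct vertices at distance at most $4$. Rank the
vertices of $V'$ lexicographically by $(\tau,h,c)$. A vertex $v\in V'$ has at most
$k-1$ neighbors with smaller $\tau$. Among its neighbors in $V'$ with the same
$\tau$, only its parent has smaller rank. So this is a schedule.
\end{proof}

One cannot always take $V'=V$, since greedy coloring along a schedule uses only
$k+1$ colors. This is why our argument does not produce a fractional coloring.

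\subsection{Following a schedule}

The next proof uses a process of weights of the kind introduced by Johansson
\cite{J}. Sequential versions have been used to color degenerate triangle-free
graphs fractionally \cite{Mar,Dh}. We have no random bits available, so we make
each choice by the method of conditional expectations. The potential must have
bounded range for mass transport to apply.

\begin{lemma}\label{greedy_lemma}
Suppose $0<\delta<1/4$ and $d$ is sufficiently large in terms of $\delta$. If
there is a schedule on $V'$, then there is a Borel independent set $A\subset V'$
such that
\[\mu(A)\geq(1-4\delta)\frac{\log d}{k}\,\mu(V')\]
for every invariant mean $\mu$.
\end{lemma}
\begin{proof}
Let $\alpha=(1-3\delta)(\log d)/k$, $c=d^{-\delta}$, and $\Delta=\delta\log d$.
Since $k\alpha+\Delta=(1-2\delta)\log d$, for large $d$ we have
\begin{equation}\label{parameters}
\alpha\exp\Bigl(\frac{k\alpha+\Delta}{1-c}\Bigr)\leq c<\frac12,
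\qquad\frac{k\alpha c}{\Delta^2}\leq\delta.
\end{equation}
In this proof all vertices lie in $V'$, ``earlier'' and ``later'' refer to rank,
and $N(w)$ is the set of earlier neighbors of $w$.

Each vertex $w$ has a weight $p(w)\in[0,c]$, initially $\alpha$. We treat the
vertices in order of rank. When $u$ is treated, we do one of the following.
\begin{itemize}
\item \define{Accept} $u$, which is allowed only if $p(u)>0$. Put $u$ in $A$, and
set $p(w)=0$ for each later neighbor $w$ of $u$.
\item \define{Reject} $u$. For each later neighbor $w$ of $u$, replace $p(w)$ by
$p(w)/(1-p(u))$ if this is at most $c$, and by $0$ otherwise.
\end{itemize}
The weight of $u$ is not changed at this step or afterwards. A zero weight stays
zero, so $A$ is independent. Say that a later neighbor $w$ of $u$
\define{overflows} if $p(w)/(1-p(u))>c$.

At any point in the construction, let
\[Q(w)=\frac1{\Delta^2}\biggl[\Bigl(\sum_{v\in N(w)}p(v)-k\alpha\Bigr)_+^2
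+\sum_{v\in N(w)}p(v)\bigl(c-p(v)\bigr)\biggr]\geq0.\]
Let $\Phi(w)=p(w)(1-Q(w))$ until $w$ is treated, and $\Phi(w)=1_A(w)$ afterwards.
Treating $u$ can change $\Phi$ only at $u$, at its later neighbors, and at their
later neighbors. We claim that if we accepted $u$ with probability $p(u)$ and
rejected it otherwise, then none of these values would decrease in expectation.

First, $\Phi(u)\leq p(u)$ before the step, and its expectation afterwards is
$p(u)$.

Second, let $w$ be a later neighbor of $u$. Since $G$ is acyclic, $Q(w)$ does not
change. If $w$ does not overflow, then the expectation of $p(w)$ is preserved, and
so is that of $\Phi(w)$. If $w$ overflows, then its weight has never been set to
zero. So, taking the product over those $v\in N(w)$ that are no later than $u$,
\[c<\frac{p(w)}{1-p(u)}=\alpha\prod_v\frac1{1-p(v)}
\leq\alpha\exp\Bigl(\frac1{1-c}\sum_{v\in N(w)}p(v)\Bigr).\]
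By \eqref{parameters} the last sum exceeds $k\alpha+\Delta$, and so $Q(w)>1$. Thus
$\Phi(w)\leq0$ before the step, and $\Phi(w)=0$ after either outcome.

Third, let $z$ be a later neighbor of such a $w$. Since $G$ is acyclic, $p(z)$ does
not change, and $w$ is the only element of $N(z)$ whose weight can change. It
suffices to show that $Q(z)$ does not increase in expectation. If $w$ overflows,
then $p(w)$ drops to $0$, and neither term of $Q(z)$ increases. Otherwise $p(w)$
changes by a random amount $\xi$ of mean zero. Since
$(y+\xi)_+^2\leq y_+^2+2y_+\xi+\xi^2$, the first term in the brackets increases in
expectation by at most $\E\xi^2$. The second decreases in expectation by exactly
$\E\xi^2$. This proves the claim.

It follows that for some allowed choice at $u$, the sum of the changes in $\Phi$ is
nonnegative. Make such a choice, rejecting if both qualify. The step at $u$ reads
weights only within distance $3$ of $u$, changes them only within distance $1$, and
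changes $\Phi$ only within distance $2$. So steps at vertices of equal rank do not
interact. Each weight changes only finitely often, so the construction makes sense
at limit ranks. It is Borel because there are only countably many ranks.

Let $g(u,w)$ be the change in $\Phi(w)$ at the step at $u$, and let $g$ be zero
off $V'\times V'$. This is a bounded Borel function supported on pairs at distance
at most $2$, and $\sum_wg(u,w)\geq0$ for every $u$. For $w\in V'$ we have
$\sum_ug(u,w)=1_A(w)-\Phi_0(w)$, where $\Phi_0$ is the initial value of $\Phi$.
Since $|N(w)|\leq k$, \eqref{parameters} gives $\Phi_0(w)\geq(1-\delta)\alpha$. By
mass transport, $\mu(A)\geq(1-\delta)\alpha\,\mu(V')$ for every invariant mean
$\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper_thm}.]
Lemmas~\ref{schedule_lemma} and \ref{greedy_lemma} give a Borel independent set of
measure at least $(1-\delta)(1-4\delta)(\log d)/(d/2+1)$ for every invariant mean.
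Take $\delta$ small and then $d$ large.
\end{proof}

\subsection{A local problem that detects hyperfiniteness}

Let $B_d$ be the Bernoulli graphing of the $d$-regular tree. Its vertices are the
injective $[0,1]$-labelings of the rooted tree up to root-preserving isomorphism,
and its edges come from moving the root to a neighbor. It is a $d$-regular forest,
product Lebesgue measure induces an invariant probability measure $\lambda$ on it,
and its Borel independent sets are factors of i.i.d.\ (see \cite{CKT} and
\cite[Section 3]{Be}). We use the theorem of Rahman and Vir\'ag in the following
form.

\begin{thm}[{\cite[Theorem 2.1]{RV}}]\label{rv_thm}
For every $\epsilon>0$ and all sufficiently large $d$, every Borel independent set
$A$ in $B_d$ has $\lambda(A)\leq(1+\epsilon)(\log d)/d$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{lcl_thm}.]
Take $d$ so large that Theorems~\ref{upper_thm} and \ref{rv_thm} hold with
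$\epsilon=1/4$. For a positive integer $M$, let $\Pi_M$ be the problem of finding
an independent set $A$ and an antisymmetric function $\varphi$ from the directed
edges to $\frac1M\Z\cap[-M,M]$ such that
\begin{equation}\label{problem}
1_A(v)+\dv\varphi(v)\geq\frac32\cdot\frac{\log d}{d}\quad\text{for every vertex }v.
\end{equation}
This is locally checkable. Integrating \eqref{problem} against $\lambda$ shows that
no $\Pi_M$ has a Borel solution on $B_d$.

Suppose that for every $M$ there were a hyperfinite forest of degree at most $d$
with no Borel solution to $\Pi_M$. Their disjoint union $G$ is hyperfinite and has
no Borel solution to any $\Pi_M$. By Theorem~\ref{upper_thm}, $G$ has a Borel
independent set $A$ of measure at least $\frac74(\log d)/d$ for every invariant
mean. By Lemma~\ref{duality}, some flow satisfies
$1_A+\dv\varphi\geq\frac53(\log d)/d$. Rounding $\varphi$ toward zero to multiples
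of $1/M$ preserves antisymmetry and changes its divergence by at most $d/M$. For
large $M$ this gives a Borel solution to $\Pi_M$ on $G$, a contradiction.
\end{proof}

\section{Witnesses with large components}

This section is independent of the preceding ones. The idea, as in Bor\r{u}vka's
spanning tree algorithm, is to let each component choose the earliest edge that
leaves it.

\begin{proof}[Proof of Theorem~\ref{witness_thm}.]
Fix a witness $(G_n)$ for the graph $G$. Call a Borel subgraph $F$ \define{tame} if
$F\cup G_n$ has finite components for every $n$. We claim that every tame $F$ is
contained in a tame $F'$ each of whose components contains at least two components
of $F$. The theorem follows by letting $F_0$ have no edges and setting
$F_{n+1}=F_n'\cup G_n$.

To prove the claim, contract the components of $F$. The result is a locally finite
Borel graph with infinite components. Since $F$ is tame, the images of the $G_n$
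form a witness for it. A tame subgraph of this quotient with no isolated vertices
lifts to the required $F'$. So we may assume that $F$ has no edges.

Let $t(v)$ be the least $n$ such that $v$ lies on an edge of $G_n$. Choose such an
edge $e(v)\in G_{t(v)}$ in a Borel way, and let $P$ be the graph of chosen edges.
Take a Borel maximal matching in $P$, which exists by \cite{KST}, and add $e(v)$
for each unmatched vertex $v$. The resulting graph $F'\subset P$ has no isolated
vertices. Its components are finite, because each unmatched vertex is a leaf
attached to a matched vertex.

Fix $n$, and call $v$ \define{old} if $t(v)\leq n$. Vertices that are not old are
isolated in $G_n$. Every edge of $P\setminus G_n$ was chosen by an endpoint that is
not old, and each vertex chooses only one edge. A path has more edges than interior
vertices, so no path in $P\setminus G_n$ joins two old vertices. Hence each
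component of $F'\setminus G_n$ is finite and contains at most one old vertex. A
component of $F'\cup G_n$ is therefore either one of these, or a single component of
$G_n$ with one of these attached at each vertex. In both cases it is finite, so
$F'$ is tame.
\end{proof}

\begin{thebibliography}{BCGGRV}

\bibitem[BS]{BS} \'A. Backhausz and B. Szegedy, \emph{On large-girth regular graphs
and random processes on trees}, Random Structures Algorithms 53 (2018).

\bibitem[BSV]{BSV} \'A. Backhausz, B. Szegedy, and B. Vir\'ag, \emph{Ramanujan
graphings and correlation decay in local algorithms}, Random Structures Algorithms
47 (2015).

\bibitem[Be]{Be} A. Bernshteyn, \emph{Borel fractional colorings of Schreier
graphs}, arXiv:2105.11557.

\bibitem[Bol]{Bol} B. Bollob\'as, \emph{The independence ratio of regular graphs},
Proc. Amer. Math. Soc. 83 (1981).

\bibitem[Bow]{Bow} L. Bowen, \emph{A measure-conjugacy invariant for free group
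actions}, Ann. of Math. 171 (2010).

\bibitem[BCGGRV]{BCGGRV} S. Brandt, Y.-J. Chang, J. Greb\'ik, C. Grunau,
V. Rozho\v{n}, and Z. Vidny\'anszky, \emph{On homomorphism graphs},
arXiv:2111.03683.

\bibitem[CJMST]{CJMST} C. T. Conley, S. Jackson, A. S. Marks, B. Seward, and
R. D. Tucker-Drob, \emph{Hyperfiniteness and Borel combinatorics}, J. Eur. Math.
Soc. 22 (2020); arXiv:1611.02204.

\bibitem[CKT]{CKT} C. T. Conley, A. S. Kechris, and R. D. Tucker-Drob,
\emph{Ultraproducts of measure preserving actions and graph combinatorics}, Ergodic
Theory Dynam. Systems 33 (2013).

\bibitem[Dh]{Dh} A. Dhawan, \emph{Fractional coloring via entropy},
arXiv:2603.17730.

\bibitem[GS]{GS} D. Gamarnik and M. Sudan, \emph{Limits of local algorithms over
sparse random graphs}, Ann. Probab. 45 (2017).

\bibitem[J]{J} A. Johansson, \emph{Asymptotic choice number for triangle free
graphs}, DIMACS technical report, 1996.

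\bibitem[KMS]{KMS} D. Karger, R. Motwani, and M. Sudan, \emph{Approximate graph
coloring by semidefinite programming}, J. ACM 45 (1998).

\bibitem[KST]{KST} A. S. Kechris, S. Solecki, and S. Todorcevic, \emph{Borel
chromatic numbers}, Adv. Math. 141 (1999).

\bibitem[K]{K} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer.
Math. Soc. 92 (1959).

\bibitem[M]{M} A. S. Marks, \emph{A determinacy approach to Borel combinatorics},
J. Amer. Math. Soc. 29 (2016).

\bibitem[Mar]{Mar} A. Martinsson, \emph{Triangle-free $d$-degenerate graphs have
small fractional chromatic number}, preprint, 2025.

\bibitem[RV]{RV} M. Rahman and B. Vir\'ag, \emph{Local algorithms for independent
sets are half-optimal}, Ann. Probab. 45 (2017).

\bibitem[W]{W} F. Weilacher, \emph{Borel homomorphisms from forests to Kneser
graphs}, arXiv:2601.19045.

\end{thebibliography}

\end{document}
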